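# Simple algebras and exact module categories beyond finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch and Mombelli classified the indecomposable exact module categories attached to a finite-dimensional Hopf algebra by right-simple comodule algebras with trivial coinvariants. We extend this classification to all braided tensor categories of moderate growth, and to all tensor categories whose simple objects have bounded dimension. The main step is a Wedderburn–Artin theorem: in these categories an algebra is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a product of simple algebras. We also prove that every simple commutative ind-algebra in a symmetric tensor category of moderate growth is artinian and absolutely flat. The proofs use neither projective objects nor fibre functors.

## 1. Introduction

A *tensor category* over a field $k$ is a $k$-linear abelian rigid monoidal category $\mathcal C$ with $\operatorname{End}(\mathbf 1)=k$, finite-dimensional Hom spaces, and objects of finite length. We write $\ell$ for length and $X^n$ for $X^{\otimes n}$. The category has *moderate growth* if $\ell(X^n)$ grows at most exponentially for each $X$.

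For an algebra $A\in\mathcal C$, let $\mathcal C_A$ be the category of right $A$-modules in $\mathcal C$. A nonzero algebra is *simple* (resp. *right-simple*) if it has no nonzero proper two-sided (resp. right) ideal. An algebra is *exact*, or *absolutely flat*, if $\otimes_A$ is exact in both variables.

### Previously known results

Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero. The main theorem of [AM] classifies indecomposable exact module categories over $\operatorname{Rep}H$ by right $H$-simple comodule algebras with trivial coinvariants, up to equivariant Morita equivalence. Its deepest ingredient is that simple algebras are exact. The best results I know on this point are the following.

1. Skryabin [S1] proved it for finite-dimensional comodule algebras over weakly finite Hopf algebras. Nakamura [N] proved that Hopf modules over right-simple comodule algebras over pointed Hopf algebras are free. For arbitrary Hopf algebras the statement is false [S2].

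2. Coulembier, Stroiński and Zorman [CSZ, Theorem 7.1] treated **finite** tensor categories, proving a conjecture of Etingof and Ostrik. There, being exact, having no nonzero nilpotent ideal, and being a product of simple algebras are equivalent.

3. Coulembier and Sherman [CS, §3.2] ask under which assumptions this equivalence persists. Their Theorem A concerns **symmetric** categories over an algebraically closed field that are *well-fibered*, meaning that they admit a suitable fibre functor. It proves the equivalence in positive characteristic, and the statements of Theorem D below in any characteristic.

Every symmetric category of moderate growth is conjectured to be well-fibered; see [CF] for the status of the related Benson–Etingof–Ostrik conjecture. Even for supergroups in characteristic zero, [CS] leaves open whether a finite-dimensional equivariant algebra without nilpotent equivariant ideals is a product of simple ones.

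### New results

We consider two hypotheses on a tensor category $\mathcal C$.

- **(Br)** $\mathcal C$ is braided and has moderate growth.
- **(Bd)** There is a ring homomorphism $d:\operatorname{Gr}(\mathcal C)\to\mathbb R$ that is positive and bounded on the simple objects.

Frobenius–Perron dimension gives (Bd) whenever there are finitely many simple objects, with or without projectives. So (Bd) includes all finite tensor categories. It also includes all pointed tensor categories. The principal case of this paper is (Br).

**Theorem A.** *Let $\mathcal C$ satisfy (Br) or (Bd), over any field. For an algebra $A\in\mathcal C$ the following are equivalent:*

1. *$A$ is exact;*
2. *$A$ has no nonzero nilpotent ideal;*
3. *$A$ is a finite product of simple algebras.*

Module categories will be $k$-linear and abelian, with finite-dimensional Hom spaces, objects of finite length, and a biexact action. We call $\mathcal M$ *exact* if internal Homs $[M,N]$ exist in $\mathcal C$ and each functor $[M,-]$ is exact. For finite $\mathcal C$ this agrees with the definition of [EO]; see [EGNO, §7.9].

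**Theorem B.** *Let $\mathcal C$ satisfy (Br) or (Bd), with $k$ algebraically closed. Then $A\mapsto\mathcal C_A$ is a bijection from Morita classes of right-simple algebras $A\in\mathcal C$ with $\operatorname{Hom}(\mathbf 1,A)=k$ to equivalence classes of indecomposable exact $\mathcal C$-module categories.*

**Corollary C.** *Let $H$ be a Hopf algebra of any dimension, with bijective antipode. Suppose that $H$ is coquasitriangular, or that its simple comodules have bounded dimension.*

1. *If $k$ is algebraically closed, indecomposable exact module categories over the category of finite-dimensional left $H$-comodules are classified by finite-dimensional right $H$-simple left comodule algebras with trivial coinvariants, up to equivariant Morita equivalence.*
2. *Let $K$ be a finite-dimensional left comodule algebra with no nonzero nilpotent costable ideal. Then every left or right relative Hopf module is projective over $K$.*
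3. *$H$ is projective over every finite-dimensional left coideal subalgebra, and free over every finite-dimensional Hopf subalgebra.*

For finite-dimensional $H$, part 1 is the classification of [AM], read through the duality between module categories over $\operatorname{Rep}H$ and $\operatorname{Rep}H^*$ [AM, §3.4]. Weak finiteness is not assumed in Corollary C.

**Theorem D.** *Let $\mathcal C$ be a symmetric tensor category of moderate growth over any field, and let $A$ be a commutative algebra in $\operatorname{Ind}\mathcal C$.*

1. *If $A$ is simple, it is absolutely flat. It is also artinian: the module $X\otimes A$ has finite length for every $X\in\mathcal C$.*
2. *If $A$ has finite length over itself and no nonzero nilpotent ideal, it is a finite product of simple algebras.*

Theorem A contains the equivalence of [CSZ] and settles the supergroup question of [CS]. Theorems A and D together prove all three parts of [CS, Theorem A] for every symmetric tensor category of moderate growth, with no fibre functor and no condition on the field. Theorem D(1) answers, for moderate growth, the question whether simple commutative ind-algebras are exact [CEO, Question 6.1.4].

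Moderate growth alone does not suffice for Theorems A and B (Remark 7.1). Both parts of Theorem D fail without moderate growth [CS, §4].

### Method

Let $A$ be simple and assume (Br). We show that certain "stable" quotients of free modules are flat, because otherwise $n!$ braids would act independently on some $X^n$ for every $n$ (§4). We then find one object $Z$ such that, for every module $L$, the module $Z\otimes L$ contains such a flat module at least as large as $L$ (§5). Finally, a nonzero Tor object would force superexponential growth (§3).

Comparing $n!$ with exponential growth goes back to Deligne [D]. Etingof and Penneys [EP] used lifts of permutations to braids in this way to prove rigidity. Lemma 4.2 is a relative of the Cayley–Hamilton trick. The extremal argument in Lemma 3.1 is in the spirit of [S1] and [EO]. The passage from module categories to algebras in §7 follows Ostrik [O] and [EO]. The new content of Theorem B is that every right-simple algebra gives an exact module category.

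## 2. Preliminaries

We take $\mathcal C$ to be strict. The tensor product is biexact, $\mathbf 1$ is simple, and tensoring with a nonzero object is faithful. Hence $\ell(X\otimes Y)\ge\ell(X)\ell(Y)$.

We order $\operatorname{Gr}(\mathcal C)$ by composition multiplicities. For a module $M$, the symbol $[M]$ denotes the class of its underlying object. Morphisms that correspond under
$$\operatorname{Hom}(X^*\otimes V,W)\cong\operatorname{Hom}(V,X\otimes W),\qquad \operatorname{Hom}(X\otimes V,W)\cong\operatorname{Hom}(V,{}^*X\otimes W)$$
are called *mates*. If $V$ and $W$ are right modules, these bijections preserve $A$-linearity.

The multiplication of $A$ is $\mu$, and "ideal" means two-sided ideal. The annihilator of a module is an ideal, and the module is *faithful* if this ideal is zero. A right module $L\in\mathcal C_A$ is faithful exactly when the mate $A\to{}^*L\otimes L$ of the action is injective. Over a simple algebra every nonzero module is faithful.

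The following construction of $\operatorname{Tor}_1$ works in $\mathcal C$ and in $\operatorname{Ind}\mathcal C$. For a left module $N$ and a right module $M$, put
$$\Omega_N=\ker(A\otimes N\to N),\qquad T_N(M)=\ker(M\otimes_A\Omega_N\to M\otimes N).$$
For a short exact sequence $0\to M'\to M\to M''\to0$, the snake lemma gives an exact sequence
$$T_N(M')\to T_N(M)\to T_N(M'')\to M'\otimes_AN\to M\otimes_AN. \tag{2.1}$$
We have $T_N(X\otimes M)\cong X\otimes T_N(M)$ and $T_N(A)=0$. Therefore, for a submodule $U\subset X\otimes A$,
$$T_N\big((X\otimes A)/U\big)\cong\ker(U\otimes_AN\to X\otimes N). \tag{2.2}$$

*If $T_N=0$ for all $N$, then $A$ is exact.* Indeed, (2.1) shows that $-\otimes_AN$ is exact. Applying (2.2) to $M\otimes A\to M$ shows that the mirror-image construction gives the same object $T_N(M)$. The mirror image of (2.1) then shows that $M\otimes_A-$ is exact.

## 3. Two vanishing criteria

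Let $A\in\mathcal C$. Call an additive functor $F:\mathcal C_A\to\mathcal C$ *admissible* if:

- it sends short exact sequences to sequences that are exact in the middle;
- $F(X\otimes M)\cong X\otimes F(M)$ for all $X$ and $M$;
- there is $E\in\mathcal C$ with $[F(M)]\le[M][E]$ for all $M$.

The functor $T_N$ is admissible, with $E=\Omega_N$. So is $-\otimes_AI$ for an ideal $I$, with $E=I$. If $M$ has a finite filtration by submodules with factors $M_i$, the first condition gives
$$[F(M)]\le\sum_i[F(M_i)]. \tag{3.1}$$

**Lemma 3.1.** *Assume (Bd). Suppose an admissible functor $F$ kills some nonzero quotient $P$ of the right module $A$, and kills every non-faithful simple module. Then $F=0$.*

*Proof.* Each simple module $L$ is a quotient of $S\otimes A$ for a simple object $S\in\mathcal C$. Then ${}^*L$ embeds in ${}^*A\otimes{}^*S$. So there is a constant $D\ge d(P)$ with $d({}^*L)d(L)\le D$ for all simple modules $L$.

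Let $\gamma$ be the supremum of $d(F(L))/d(L)$ over the simple modules. It is at most $d(E)$. By (3.1), $d(F(M))\le\gamma\,d(M)$ for every module $M$.

If $L$ is simple and faithful, then $P$ is a subquotient of ${}^*L\otimes L$. Hence
$$d({}^*L)\,d(F(L))=d\big(F({}^*L\otimes L)\big)\le\gamma\big(d({}^*L)d(L)-d(P)\big).$$
Thus $d(F(L))/d(L)\le\gamma(1-d(P)/D)$. This also holds for non-faithful simple $L$, where the left side is zero. Taking the supremum gives $\gamma=0$. ∎

**Lemma 3.2.** *Let $\mathcal C$ have moderate growth and let $F$ be admissible. Suppose there is $Z\in\mathcal C$ with the following property: for every $L\in\mathcal C_A$, the module $Z\otimes L$ has a finite filtration in which the factors killed by $F$ have total class at least $[L]$. Then $F=0$.*

*Proof.* Suppose $F(L_0)\ne0$, and put $Y=Z\oplus(L_0\otimes E)$. For every $L$, the module $(\mathbf 1\oplus Y)\otimes L$ also has a filtration as in the statement. Let $L^+$ be the direct sum of its factors that are not killed by $F$. The hypothesis and (3.1) give
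$$[L^+]\le[Y][L],\qquad (1+[Y])[F(L)]\le[F(L^+)].$$
Define $L_{n+1}=L_n^+$. Then
$$(1+[Y])^n[F(L_0)]\le[F(L_n)]\le[L_n][E]\le[Y]^n[L_0][E]\le[Y]^{n+1}.$$
Put $y_n=\ell(Y^n)$. Taking lengths and using $F(L_0)\ne0$, we obtain
$$y_{n+1}\ge\sum_{i=0}^n\binom ni y_i\ge n\,y_{n-1}\qquad(n\ge1).$$
Hence $y_{2m}\ge1\cdot3\cdots(2m-1)$, which contradicts moderate growth. ∎

## 4. Braids and stable sub-bimodules

In this section $\mathcal C$ satisfies (Br), with braiding $c$. The algebra $A$ is nonzero and may lie in $\operatorname{Ind}\mathcal C$. The letters $X,Y$ denote objects of $\mathcal C$.

For a left module $N$, we make $X\otimes N$ a left module by first applying $c_{A,X}$ and then acting on $N$. In particular we have a bimodule
$$\alpha(X)=X\otimes A.$$
There are natural identifications
$$\alpha(X)\otimes_AN=X\otimes N,\qquad \alpha(X)\otimes_A\alpha(Y)=\alpha(X\otimes Y).$$
The map $c_{A,Y}:A\otimes Y\to\alpha(Y)$ is an isomorphism from the free left module. So $M\otimes_A\alpha(Y)\cong M\otimes Y$, and this functor is exact in $M$.

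**Definition.** A sub-bimodule $U\subset\alpha(X)$ is *stable* if, for every $Y$, the automorphism $(c_{X,Y}c_{Y,X})\otimes1_A$ of $Y\otimes X\otimes A$ maps $Y\otimes U$ onto itself.

Write $U[Y]=U\otimes_A\alpha(Y)$, regarded as a subobject of $X\otimes Y\otimes A$. It equals $(1_X\otimes c_{A,Y})(U\otimes Y)$. By naturality, the map
$$c_{X\otimes A,Y}=(c_{X,Y}\otimes1_A)(1_X\otimes c_{A,Y})$$
takes $U\otimes Y$ onto $Y\otimes U$. For stable $U$ we therefore have
$$U[Y]=(c_{X,Y}^{-1}\otimes1_A)(Y\otimes U)=(c_{Y,X}\otimes1_A)(Y\otimes U). \tag{4.1}$$

The braid group $B_n$, with generators $s_1,\dots,s_{n-1}$, acts on $X^n$. Hence it acts on $\alpha(X^n)$ by bimodule automorphisms. We write $b(i)$ for the image of $i$ under the permutation underlying a braid $b$. Put
$$U_{i,n}=\alpha(X^{i-1})\otimes_AU\otimes_A\alpha(X^{n-i})=X^{i-1}\otimes U[X^{n-i}]\subset\alpha(X^n).$$

**Lemma 4.1.** *If $U$ is stable, then $b(U_{i,n})=U_{b(i),n}$ for all $b\in B_n$.*

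*Proof.* By functoriality, $s_j$ preserves $U_{i,n}$ when $j\notin\{i-1,i\}$. It remains to show that $s_i$ interchanges $U_{i,n}$ and $U_{i+1,n}$.

Let $Y=X^{n-i-1}$. The hexagon axioms give
$$(c_{X,X}\otimes1_Y)\,c_{X,X\otimes Y}^{-1}=1_X\otimes c_{X,Y}^{-1},\qquad (c_{X,X}\otimes1_Y)(1_X\otimes c_{Y,X})=c_{X\otimes Y,X}.$$
Tensor both identities with $1_A$ and apply them to $X\otimes Y\otimes U$. By (4.1), the first shows that $c_{X,X}\otimes1$ maps $U[X\otimes Y]$ onto $X\otimes U[Y]$. The second shows that it maps $X\otimes U[Y]$ onto $U[X\otimes Y]$. ∎

Embed $B_{n-1}$ in $B_n$ on the first $n-1$ strands. For $1\le j\le n$ let $\beta_j=s_js_{j+1}\cdots s_{n-1}$, so that $\beta_j(n)=j$. Define
$$\Sigma_0=\{1\},\qquad \Sigma_n=\bigsqcup_{j=1}^n\beta_j\Sigma_{n-1}\subset B_n.$$
Thus $\Sigma_n$ contains exactly one lift of each permutation.

For a sub-bimodule $U\subset\alpha(X)$, let $U^{(n)}$ be the image of $U^{\otimes_An}$ in $\alpha(X^n)$, with $U^{(0)}=A$. Call $U$ *$n$-independent* if the $n!$ maps $U^{(n)}\to\alpha(X^n)$ given by the braids in $\Sigma_n$ are linearly independent over $k$.

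Every $U$ is $0$-independent. If some $U\subset\alpha(X)$ is $n$-independent, then
$$n!\le\dim\operatorname{End}(X^n)=\dim\operatorname{Hom}\big(\mathbf 1,X^n\otimes(X^*)^n\big)\le\ell\big((X\oplus X^*)^{2n}\big). \tag{4.2}$$
By moderate growth, this bounds $n$ in terms of $X$.

**Lemma 4.2.** *Let $U\subset\alpha(X)$ be stable and $(n-1)$-independent.*

*(a) Suppose that, for some left module $N$, the left module $K=\ker(U\otimes_AN\to X\otimes N)$ is faithful. Then $U$ is $n$-independent.*

*(b) Suppose that $U'\subset\alpha(X)$ is a sub-bimodule containing $U$, and that $U'/U$ is faithful as a left module. Then $U'$ is $n$-independent.*

*Proof.* We will use the following observation.

(∗) *If $g:V\to\alpha(Y)$ is a map of right modules and $g\otimes_AR=0$ for a faithful left module $R$, then $g=0$.*

Indeed, the composite $V\otimes R\to Y\otimes A\otimes R\to Y\otimes R$ is zero. So the image of the mate $Y^*\otimes V\to A$ of $g$ annihilates $R$, and is therefore zero.

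Consider an element of the group algebra
$$r=\sum_{l=1}^n\beta_la_l,\qquad a_l\in k\Sigma_{n-1}.$$
Assume that $r$ vanishes on $U^{(n)}$ in case (a), and on $U'^{(n)}$ in case (b). We must show $r=0$.

Fix $j$, put $V=U^{(n-1)}$, and let $g:V\to\alpha(X^{n-1})$ be the restriction of $a_j$. It suffices to prove $g=0$, since $(n-1)$-independence then gives $a_j=0$.

Let $W=V\otimes_A\alpha(X)\subset\alpha(X^n)$. It is contained in $U_{i,n}$ for every $i<n$. The element
$$a_j-\beta_j^{-1}r=-\sum_{l\ne j}\beta_j^{-1}\beta_la_l$$
is a linear combination of braids $b$ with $b(n)\ne n$. Each such braid sends some $i<n$ to $n$. By Lemma 4.1, this element therefore restricts to a bimodule map
$$\theta:W\longrightarrow U_{n,n}=X^{n-1}\otimes U.$$
On any subobject of $W$ killed by $r$, the map $\theta$ agrees with $a_j|_W=g\otimes_A\alpha(X)$.

(a) Let $\iota:U\to\alpha(X)$ and $\kappa:K\to U\otimes_AN$ be the inclusions. The image of $V\otimes_A\iota$ is $U^{(n)}$, which is killed by $r$. Hence
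$$\theta\circ(V\otimes_A\iota)=g\otimes_AU$$
as maps $V\otimes_AU\to X^{n-1}\otimes U$. Apply $-\otimes_AN$ and precompose with $V\otimes_A\kappa$. The left side becomes zero, because $(\iota\otimes_AN)\kappa=0$. The right side becomes $(1_{X^{n-1}}\otimes\kappa)\circ(g\otimes_AK)$. Since $1\otimes\kappa$ is injective, $g\otimes_AK=0$. By (∗), $g=0$.

(b) The image of $V\otimes_AU'\to W$ lies in $U'^{(n)}$, so it is killed by $r$. Hence the map
$$g\otimes_AU':V\otimes_AU'\to X^{n-1}\otimes U'$$
has image in $X^{n-1}\otimes U$. It follows that $g\otimes_A(U'/U)=0$. By (∗), $g=0$. ∎

**Proposition 4.3.** *Let $U\subset\alpha(X)$ be stable, and put $Q=\alpha(X)/U$.*

1. *If $A$ is simple, then $T_N(Q)=0$ for every left module $N$.*
2. *If $Q$ is faithful as a left module, then $QI\ne Q$ for every proper ideal $I$.*
3. *If $A$ is simple, then strict chains of stable sub-bimodules of $\alpha(X)$ have bounded length.*

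*Proof.* (1) By (2.2), $T_N(Q)$ is isomorphic to the module $K$ of Lemma 4.2(a). If $K\ne0$, it is faithful. Then $U$ is $n$-independent for every $n$, contradicting (4.2).

(2) Suppose $QI=Q$, and put $\bar A=A/I\neq0$. For $n\ge1$, the cokernel of
$$U\otimes_A(X^{n-1}\otimes\bar A)\to X^n\otimes\bar A$$
is $Q\otimes_A(X^{n-1}\otimes\bar A)$. This is zero, because $Q=QI$ and $I$ annihilates the second factor. By induction, $U^{(n)}\to X^n\otimes\bar A$ is surjective for every $n$.

So a linear combination of braids that vanishes on $U^{(n)}$ vanishes on $X^n\otimes\bar A$, and hence on $X^n$. Thus $n$-independence of $\alpha(X)$ implies that of $U$. By Lemma 4.2(b), $(n-1)$-independence of $U$ implies $n$-independence of $\alpha(X)$. Hence $U$ is $n$-independent for all $n$, contradicting (4.2).

(3) Given a chain $U_0\subsetneq\dots\subsetneq U_n$, Lemma 4.2(b) shows inductively that $U_i$ is $i$-independent. Now apply (4.2). ∎

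## 5. A uniform supply of stable quotients

**Proposition 5.1.** *Let $\mathcal C$ be braided and let $A\in\mathcal C$ be an algebra. There is an object $Z\in\mathcal C$ with the following property. For every $L\in\mathcal C_A$, with action $\rho:L\otimes A\to L$, there is a stable sub-bimodule $U\subset\alpha(L)$ such that $U\subset\ker\rho$ and the right module $\alpha(L)/U$ embeds in $Z\otimes L$.*

Here $\alpha(L)$ is formed from the underlying object of $L$. The point is that $Z$ does not depend on $L$.

*Proof.* **Step 1: a family of operators.** Consider triples $p=(P,\sigma,g)$, where $(P,\sigma)$ is an object of the Drinfeld centre of $\mathcal C$ and $g:P\to A$ is any morphism of $\mathcal C$. Thus $\sigma_V:P\otimes V\to V\otimes P$ is a natural isomorphism with
$$\sigma_{V\otimes W}=(1_V\otimes\sigma_W)(\sigma_V\otimes1_W).$$
For $X\in\mathcal C$ define the right module map
$$p_X=\big(1_X\otimes\mu(g\otimes1_A)\big)(\sigma_X\otimes1_A):P\otimes X\otimes A\to X\otimes A.$$

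Triples have direct sums. They also have products: for $q=(P',\sigma',g')$, put
$$pq=\big(P\otimes P',\ (\sigma\otimes1)(1\otimes\sigma'),\ \mu(g\otimes g')\big).$$
Associativity of $\mu$ gives
$$(pq)_X=p_X\circ(1_P\otimes q_X). \tag{5.1}$$
The formula for $\sigma_{X\otimes A}$ gives
$$p_X\circ\sigma_{X\otimes A}^{-1}=1_X\otimes\varphi_p,\qquad\text{where }\ \varphi_p=\mu(g\otimes1_A)\sigma_A^{-1}:A\otimes P\to A. \tag{5.2}$$

Let $E_p\subset{}^*A\otimes A$ be the image of the mate $P\to{}^*A\otimes A$ of $\varphi_p$. We have $E_{p\oplus q}=E_p+E_q$, and ${}^*A\otimes A$ has finite length. So there is a triple $p_0=(P_0,\sigma_0,g_0)$ with $E_p\subset E_{p_0}$ for all $p$. Set $Z={}^*P_0$.

**Step 2: the submodule $U$.** Given $L$, let $U_p$ be the kernel of the mate $L\otimes A\to{}^*P\otimes L$ of $\rho\,p_L$. A subobject $V\subset L\otimes A$ lies in $U_p$ if and only if $\rho\,p_L$ kills $P\otimes V$. By (5.2) and naturality of $\sigma$, this holds if and only if $\rho(1_L\otimes\varphi_p)$ kills $V\otimes P$. Equivalently, the composite
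$$V\otimes E_p\hookrightarrow L\otimes A\otimes{}^*A\otimes A\xrightarrow{1\otimes\mathrm{ev}\otimes1}L\otimes A\xrightarrow{\rho}L$$
is zero. Hence $U:=U_{p_0}$ is contained in every $U_p$.

By construction, $U$ is a right submodule and $(L\otimes A)/U$ embeds in $Z\otimes L$. Taking $P=\mathbf 1$ and $g$ the unit of $A$ gives $U\subset\ker\rho$. For any triple $q$ with underlying object $P'$, the inclusion $U\subset U_{p_0q}$ and (5.1) give
$$q_L(P'\otimes U)\subset U. \tag{5.3}$$

**Step 3: stability.** For $q=(A,c_{A,-},1_A)$, the map $q_L$ is the left action on $\alpha(L)$. So $U$ is a sub-bimodule by (5.3).

Now let $Y\in\mathcal C$. Take $P'=Y^*\otimes Y$ to be the product of the central objects $(Y^*,c_{-,Y^*}^{-1})$ and $(Y,c_{Y,-})$. Let $g'$ be $\mathrm{ev}_Y$ followed by the unit of $A$. Naturality of $c_{L,-}$ with respect to $\mathrm{ev}_Y$ gives
$$(1_L\otimes\mathrm{ev}_Y)(c_{L,Y^*}^{-1}\otimes1_Y)=(\mathrm{ev}_Y\otimes1_L)(1_{Y^*}\otimes c_{L,Y}).$$
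So, for this triple, $q_L$ is the mate of the automorphism $m=(c_{L,Y}c_{Y,L})\otimes1_A$ of $Y\otimes L\otimes A$. By (5.3), $m(Y\otimes U)\subset Y\otimes U$. Equality follows by comparing lengths. ∎

## 6. Proof of Theorem A

**(1) ⇒ (2).** Let $I$ be an ideal. The map
$$I/I^2=I\otimes_A(A/I)\to A\otimes_A(A/I)$$
is zero, and it is injective by exactness. So $I=I^2$, and a nilpotent ideal must vanish.

**(3) ⇒ (1).** Modules and tensor products decompose along a finite product of algebras, so we may assume $A$ simple. We must show $T_N=0$ for each left module $N$.

Under (Bd), apply Lemma 3.1 with $F=T_N$ and $P=A$. There are no non-faithful simple modules.

Under (Br), take $Z$ from Proposition 5.1. For $L\in\mathcal C_A$, let $Q=\alpha(L)/U$ be the resulting submodule of $Z\otimes L$. It surjects onto $L$, so $[Q]\ge[L]$. Proposition 4.3(1) gives $T_N(Q)=0$. Lemma 3.2 now gives $T_N=0$.

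For the remaining implication we need a lemma.

**Lemma 6.1.** *Under (Br) or (Bd), an algebra $A\in\mathcal C$ with a faithful simple right module is simple.*

*Proof.* Let $L_0$ be such a module. Then $L_0J=L_0$ for every nonzero ideal $J$, so products of nonzero ideals are nonzero. Choose a minimal nonzero ideal $I$. It satisfies $I^2=I$, and it is contained in every nonzero ideal. It suffices to prove $I=A$.

Suppose $I\ne A$, and let $F=-\otimes_AI$. Since $I=I^2$, the functor $F$ kills every module annihilated by $I$. On the other hand, $F(A)=I\ne0$. We obtain a contradiction by proving $F=0$.

Under (Bd), every non-faithful module is annihilated by $I$. So Lemma 3.1 applies with $P=A/I$.

Assume (Br). Let $L\in\mathcal C_A$, and take $Z$, $U$ and $Q=\alpha(L)/U$ as in Proposition 5.1. Choose a composition series $0=X_0\subset\dots\subset X_t=L$ in $\mathcal C$, with simple factors $S_i$. Let $U_i$ be the image of $U\cap\alpha(X_i)$ in $\alpha(S_i)$. It is stable, by naturality of the braiding. The images of the $\alpha(X_i)$ filter $Q$, with factors $Q_i=\alpha(S_i)/U_i$. Put $\bar Q_i=Q_i/Q_iI$.

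We claim that $Q_i\ne0$ implies $\bar Q_i\ne0$. Both $IQ_i$ and $Q_iI$ equal the image of $S_i\otimes I$. If $\bar Q_i=0$, then $IQ_i=Q_i\ne0$. The left annihilator of $Q_i$ then does not contain $I$, so it is zero. This contradicts Proposition 4.3(2), and proves the claim.

A nonzero quotient of the free module $S_i\otimes A$ receives a nonzero map from $S_i$, so it contains $S_i$. Since $\operatorname{Gr}(\mathcal C)$ is commutative, whenever $Q_i\ne0$ we get
$$[A\otimes\bar Q_i]\ge[A][S_i]=[S_i][A]\ge[Q_i].$$
The module $(A\otimes Z)\otimes L$ contains $A\otimes Q$. It therefore has a filtration whose factors include all the modules $A\otimes\bar Q_i$. These are killed by $F$, and their total class is at least $[Q]\ge[L]$. Lemma 3.2, applied with the object $A\otimes Z$, gives $F=0$. ∎

**(2) ⇒ (3).** Let $J_1,\dots,J_t$ be the annihilators of the composition factors of the right module $A$. Their intersection $J$ satisfies $J^t=0$, so $J=0$. By Lemma 6.1, each $A/J_i$ is simple. Hence the distinct ideals among the $J_i$ are pairwise comaximal. By the Chinese remainder theorem, $A$ is the product of the corresponding simple quotients. ∎

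## 7. Module categories and Hopf algebras

### Proof of Theorem B

Let $A$ be right-simple. It is simple, and hence exact by Theorem A. The internal Hom of $\mathcal C_A$ is
$$[M,N]=(M\otimes_A{}^*N)^*, \tag{7.1}$$
as follows from the duality adjunctions [EGNO, §7.9]. So $\mathcal C_A$ is exact.

Suppose a direct summand of the module category $\mathcal C_A$ contains a module $L\ne0$. Then it contains the submodule $A$ of ${}^*L\otimes L$. It therefore contains all quotients of free modules, so it is all of $\mathcal C_A$. Thus $\mathcal C_A$ is indecomposable.

Conversely, let $\mathcal M$ be indecomposable and exact. Recall that $[M,X\otimes N]\cong X\otimes[M,N]$. For simple objects of $\mathcal M$, write $L\rightsquigarrow L'$ if $L'$ is a composition factor of some $X\otimes L$. This relation is reflexive and transitive.

If $[L,L']\ne0$, then $L\rightsquigarrow L'$, by the evaluation map. If $L'$ is a composition factor of $X\otimes L$, exactness of $[L',-]$ gives
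$$X\otimes[L',L]\cong[L',X\otimes L]\ne0.$$
Hence $\rightsquigarrow$ is an equivalence relation, and $L\rightsquigarrow L'$ holds exactly when $[L,L']\ne0$.

For $N\in\mathcal M$, let $N_L$ be the image of $[L,N]\otimes L\to N$. All its composition factors lie in the class of $L$. The map $[L,N_L]\to[L,N]$ is surjective, so $[L,N/N_L]=0$ by exactness. Hence $N/N_L$ has no composition factor in that class. It follows that $\mathcal M$ is a direct sum of module subcategories indexed by the classes. So there is only one class.

Fix a simple object $L$. The functor $[L,-]:\mathcal M\to\mathcal C$ is now exact and faithful, with left adjoint $-\otimes L$. The associated monad is $-\otimes A$, where $A=[L,L]$. By Beck's monadicity theorem, $[L,-]$ is an equivalence of module categories $\mathcal M\simeq\mathcal C_A$; compare [EGNO, Theorem 7.10.1]. It sends $L$ to $A$. Hence $A$ is right-simple, and $\operatorname{Hom}(\mathbf 1,A)=\operatorname{End}(L)=k$.

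Finally, presentations by free modules show that every right exact module functor $G:\mathcal C_A\to\mathcal C_B$ is isomorphic to $-\otimes_AG(A)$, where $G(A)$ is an $(A,B)$-bimodule [EGNO, §7.11]. So $\mathcal C_A\simeq\mathcal C_B$ if and only if there is an invertible $(A,B)$-bimodule in $\mathcal C$. This is Morita equivalence. ∎

### Proof of Corollary C

Let $\mathcal C$ be the category of finite-dimensional left $H$-comodules. It has moderate growth, since $\ell(X^n)\le(\dim X)^n$. It satisfies (Br) if $H$ is coquasitriangular. It satisfies (Bd), with $d=\dim$, under the other hypothesis.

(1) This is Theorem B. Algebras in $\mathcal C$ are finite-dimensional comodule algebras, and Morita equivalence in $\mathcal C$ is equivariant Morita equivalence.

(2) By Theorem A, $K$ is exact. By (7.1), for $M,N\in\mathcal C_K$ the vector space underlying $[M,N]$ is $\operatorname{Hom}_K(M,N)$, the space of all $K$-linear maps. Since $[M,-]$ is exact, the map
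$$\operatorname{Hom}_K(M,M\otimes K)\to\operatorname{Hom}_K(M,M)$$
is surjective. So $M$ is a projective $K$-module.

An arbitrary right Hopf module is a directed union of finite-dimensional ones. It is therefore flat, and flat modules over a finite-dimensional algebra are projective. The argument for left modules is symmetric.

(3) Let $K\subset H$ be a finite-dimensional left coideal subalgebra, and let $I\ne0$ be a costable ideal of $K$. Since $\Delta(I)\subset H\otimes I$, there is $x\in I$ with $\varepsilon(x)\ne0$. Then
$$\varepsilon(x)1=x_{(2)}S^{-1}(x_{(1)})\in IH.$$
So $IH=H$, and $I$ is not nilpotent. Part (2), applied to the Hopf module $H$, gives projectivity. A Hopf algebra that is flat over a finite-dimensional Hopf subalgebra is free over it; see [S2, Lemma 1.2], which rests on a theorem of Schneider. ∎

**Remark 7.1.** By [S2, Theorem 0.1 and Lemma 1.2], there is a Hopf algebra $H$ with bijective antipode that is not flat over a finite-dimensional Hopf subalgebra $K$. This $K$ is right $H$-simple and has trivial coinvariants. The proof of part (2) shows that $\mathcal C_K$ is not exact, although $\mathcal C$ has moderate growth. So the word "braided" cannot be deleted from (Br).

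## 8. Proof of Theorem D

Let $\mathcal C$ be symmetric and $A$ commutative. The left action on $\alpha(X)$ is the right action composed with the symmetry, and all double braidings are identities. So *every* submodule of $X\otimes A$ is stable. Also, the left and right annihilators of any quotient of $X\otimes A$ coincide.

(1) Let $A$ be simple. By Proposition 4.3(3), $X\otimes A$ has finite length for each $X\in\mathcal C$.

Let $N$ be any module in $\operatorname{Ind}\mathcal C$. By Proposition 4.3(1), $T_N$ kills every quotient of $X\otimes A$. Every module is a directed union of such quotients, and $T_N$ commutes with filtered colimits. So $T_N=0$, and $A$ is absolutely flat.

(2) Suppose first that a commutative ind-algebra $B$ has a faithful simple module $L$. Then $L$ is a quotient of $X\otimes B$ for some $X\in\mathcal C$. Every nonzero ideal $I$ satisfies $LI=L$, so $I=B$ by Proposition 4.3(2). Thus $B$ is simple.

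It follows that the annihilators of the finitely many composition factors of $A$ are maximal ideals. Their intersection is nilpotent, hence zero. The Chinese remainder theorem finishes the proof. ∎
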